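\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divi}{div}

\title[Logarithmic pencils and the gonality conjecture]{Logarithmic pencils, metric trees, and the gonality conjecture up to small subdivisions}
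\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51; 14T15; 05C57}

\begin{document}

\begin{abstract}
Baker has conjectured that every finite graph of genus $g$ carries a divisor of positive rank and degree at most $\lfloor (g+3)/2\rfloor$. Equivalently, Brill--Noether existence for pencils should hold on maximally degenerate logarithmic curves over the standard logarithmic point. This is known once the edges are subdivided a number of times that is exponential in $g$. We prove that $O(g^2)$ parts per edge suffice. We also prove that the conjectured bound holds up to a factor $1+\varepsilon$ after adding to each edge a number of vertices that depends only on $\varepsilon$. Both results hold for prescribed edge lengths, components of arbitrary genus, and in every characteristic. The proofs encode a pencil by a metric tree and two inequalities for each node, and then round the tree.
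\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Fix a connected proper nodal curve $X$ of arithmetic genus $g$ over an algebraically closed field $k$. We assume that its components are smooth, so that its dual graph $G=(V,E)$ has no loops. Given a \emph{length function} $\ell\colon E\to\Z_{>0}$, write $X(\ell)$ for the curve obtained by replacing every node $e$ by a chain of $\ell(e)-1$ projective lines. We regard $X(\ell)$ as a vertical, logarithmically semistable curve over the standard logarithmic point. It is the special fiber of the minimal resolution of any smoothing of $X$ with local equation $xy=t^{\ell(e)}$ at $e$.

Foster, Ranganathan, Talpo, and Ulirsch \cite{FRTU} attach a \emph{combinatorial rank} to every class in the logarithmic Picard group of such a curve, and show that it satisfies the Riemann--Roch formula. Denote by $\gon X(\ell)$ the least degree of a line bundle of combinatorial rank at least one, and set
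\begin{equation*}
d_g=\Big\lfloor \frac{g+3}{2}\Big\rfloor \ .
\end{equation*}
The Brill--Noether existence theorem suggests that $\gon X(\ell)\leq d_g$. When all components are rational, this is Baker's gonality conjecture \cite[Conjecture 3.10(1)]{Baker}, which is open. Our main results show that the prediction becomes true, exactly or asymptotically, after a small change of $\ell$.

\begin{theorem}[The exact bound after a polynomial change]\label{thm_exact}
For every $X$ and $\ell$ there is a length function $\ell'$ such that
\begin{equation*}
\ell\leq \ell'\leq d_g\cdot \#E\cdot \ell \qquad\textrm{and}\qquad \gon X(\ell')\leq d_g \ .
\end{equation*}
\end{theorem}

\begin{theorem}[The asymptotic bound after a bounded change]\label{thm_asymptotic}
Let $m\geq 1$ and $N=\lcm(1,\ldots,m)$. For every $X$ and $\ell$ there is a length function $\ell'$ such that
\begin{equation*}
\ell\leq \ell'<\ell+3N \qquad\textrm{and}\qquad \gon X(\ell')\leq d_g+\Big\lfloor\frac{d_g}{m+1}\Big\rfloor \ .
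\end{equation*}
\end{theorem}

The change in Theorem \ref{thm_asymptotic} is additive, and its size is independent of $X$, $g$, and $\ell$. For curves with rational components the two theorems become statements about the divisorial gonality of Baker and Norine \cite{BN}.

\begin{corollary}[Gonality of small subdivisions]\label{cor_graphs}
Let $H$ be a finite connected loopless graph of genus $g\geq 2$.
\begin{enumerate}[(i)]
\item One can divide each edge of $H$ into at most $2g(g+3)$ parts so that the resulting graph has gonality at most $\lfloor (g+3)/2\rfloor$.
\item For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, such that one can divide each edge of $H$ into at most $C$ parts so that the resulting graph has gonality at most $(1+\varepsilon)\lfloor (g+3)/2\rfloor$.
\end{enumerate}
\end{corollary}

In Section \ref{section_data} we introduce \emph{pencil data}. These consist of a map from $V$ to a metric tree, a pencil on each component, and three integers at each node. We show that a pencil datum whose tree has integer edge lengths gives rise to a line bundle of positive combinatorial rank. In Section \ref{section_specialization} we construct a pencil datum of degree at most $d_g$ for every $\ell$, with no control over the denominators in its tree. Section \ref{section_rounding} removes the denominators in two different ways, one for each theorem.

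\begin{remark}
These results do not settle Baker's conjecture, which asks for $\ell'=\ell$. Different edges are in general subdivided different numbers of times, and we do not treat Brill--Noether existence in higher rank.
\end{remark}

\subsection{Context and further discussion}
Every metric graph of genus $g$ has a divisor of positive rank and degree at most $d_g$. Baker deduced this from the classical theorem by specialization \cite[Theorem 3.12]{Baker}, and Draisma and Vargas gave a combinatorial proof \cite{DV,Vargas}. Such a divisor need not be supported at points with integer coordinates. Algebraically, the pencil may only be defined after a ramified base change. Van Dobben de Bruyn, Smit, and van der Wegen \cite{DSW} showed that this matters: a finite graph can have larger gonality than its metric graph. The conjecture itself has been proved in special cases, for example in genus at most five \cite{AR}.

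It is therefore natural to ask how far a graph must be subdivided before it satisfies the conjecture. Some subdivision always works, by \cite{Baker}; see also \cite{CKK}. Explicit bounds were obtained by integer and linear programming in \cite{BWZ} and \cite[Remark 3.7]{DSW}. The best bound known to us is due to Christ and Ma \cite[Theorem 1]{CM}. In rank one they show that it suffices to divide every edge into $n$ parts, for some
\begin{equation*}
n\leq \frac{g!}{(g-d_g+1)!\,(g-d_g+2)!} \ .
\end{equation*}
The right-hand side is $2^g$ up to a polynomial factor. Their subdivision is uniform, and their theorem covers all ranks. Corollary \ref{cor_graphs} shows that for pencils, once uniformity is dropped, the exponential bound can be replaced by a quadratic one, and asymptotically by a constant.

Our method builds on several known ideas. Cools and Draisma \cite{CD} and Draisma and Vargas \cite{DV} use the edge lengths of the target tree as free parameters for a tropical morphism, and pencil data keep this feature. Changing edge lengths so as to make a divisor rational is the technique of \cite[Section 3]{DSW}, and rounding a piecewise linear function at the vertices is a standard device for comparing finite and metric graphs. The new point in Theorem \ref{thm_exact} is to solve the problem for auxiliary lengths that grow very fast. The resulting system of constraints is triangular, and can then be solved again near the given lengths. The new point in Theorem \ref{thm_asymptotic} is that rounding distances from a root only disturbs certain edges, and that the multiplicities of these edges add up to at most $d_g$.

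%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pencil data and the combinatorial rank}\label{section_data}

Write $X_v$ for the component of $X$ corresponding to $v\in V$. For an edge $e$ at $v$, let $x_{v,e}\in X_v$ be the corresponding node. We use the same notation for $X(\ell)$, whose dual graph $G(\ell)$ is obtained from $G$ by dividing each edge $e$ into $\ell(e)$ parts.

We compute ranks on the metrized complex of $X(\ell)$, in the sense of \cite{AB}. A \emph{divisor} is a divisor on the normalization of $X(\ell)$. An integer-valued function $f$ on the vertices of $G(\ell)$ defines the divisor
\begin{equation*}
\divi(f)=\sum_{c=yz}\big(f(z)-f(y)\big)\big(x_{y,c}-x_{z,c}\big) \ ,
\end{equation*}
where $c$ runs through the edges of $G(\ell)$. The relation $\sim$ is generated by these divisors together with linear equivalence on each component. A divisor $D$ has positive rank if, for every point $x$ of the normalization, $D-x$ is equivalent to an effective divisor.

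By \cite[Proposition 5.3]{FRTU}, the group $\Pic^{log}(X(\ell))$ surjects onto the group of divisors modulo $\sim$, and this map preserves degrees and ranks. Hence $\gon X(\ell)$ is the least degree of a divisor of positive rank. If all components are rational, it is the gonality of the graph $G(\ell)$.

All metric trees below are finite, and may consist of a single point. Suppose that $\varphi$ maps $V$ to the vertex set of a metric tree $T$. For an edge $e=uw$ of $G$, denote by $P_e$ the segment from $\varphi(u)$ to $\varphi(w)$, by $\lambda_e$ its length, and by $\pi_e\colon T\to P_e$ the nearest point projection.

\begin{definition}\label{def_datum}
A \emph{pencil datum} for $\ell$ consists of:
\begin{itemize}
\item a metric tree $T$ and a map $\varphi$ from $V$ to the vertex set of $T$;
\item for each $v\in V$, a divisor $F_v$ on $X_v$ with $h^0(X_v,F_v)\geq 2$;
\item for each edge $e=uw$, integers $p_{u,e}$, $p_{w,e}$, and $n_e$ with $0\leq p_{u,e},p_{w,e}\leq n_e$.
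\end{itemize}
Set $a_e=p_{u,e}+p_{w,e}-n_e$, so that $a_e\leq n_e$. We require the following.
\begin{enumerate}[(P1)]
\item If $\lambda_e=0$, then $p_{u,e}=p_{w,e}=0$.
\item Let $\xi$ be a tangent direction of $T$ at $\varphi(v)$. Then $F_v-\sum_e p_{v,e}x_{v,e}$ is linearly equivalent on $X_v$ to an effective divisor, where the sum is over those edges $e$ at $v$ for which $P_e$ leaves $\varphi(v)$ in the direction $\xi$.
\item For every edge $e$ we have $a_e\ell(e)\leq\lambda_e\leq n_e\ell(e)$.
\end{enumerate}
The \emph{degree} of the datum is $\sum_v\deg F_v-\sum_e a_e$. The datum is \emph{integral} if all edge lengths of $T$ are integers.
\end{definition}

Informally, $n_e$ chips travel along $e$ while a point of $T$ moves from $\varphi(u)$ to $\varphi(w)$. Of these, $p_{u,e}$ start at $u$ and $p_{w,e}$ finish at $w$. Their total displacement is $\lambda_e$, and (P3) says that this is possible.

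\begin{example}[A cycle of three elliptic curves]\label{example_triangle}
Let $X$ be a cycle of three elliptic curves, so that $g=4$ and $d_g=3$, and take $\ell=1$. Let $T$ be a tripod with legs of length $1/2$, and let $\varphi$ send the three vertices to its three leaves. Let $F_v$ be the sum of the two nodes on $X_v$, and put $p_{v,e}=n_e=1$. This is a pencil datum of degree $6-3=3$, and it is not integral.
\end{example}

Given a point $t\in T$, we say that $e$ is \emph{bent at $t$} if $\pi_e(t)$ is not an endpoint of $P_e$. For an edge $e$ at $v$, put $\epsilon_{v,e}(t)=1$ if $\pi_e(t)\neq\varphi(v)$, and $\epsilon_{v,e}(t)=0$ otherwise. Thus $\epsilon_{v,e}(t)=1$ exactly when $P_e$ leaves $\varphi(v)$ in the direction of $t$. By (P2), the divisor
\begin{equation}\label{eq_R}
R_v(t)=F_v-\sum_{e \textrm{ at } v}\epsilon_{v,e}(t)\,p_{v,e}\,x_{v,e}
\end{equation}
is linearly equivalent to an effective divisor on $X_v$. It equals $F_v$ when $t=\varphi(v)$.

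\begin{lemma}\label{lemma_count}
For a pencil datum of degree $d$ and any $t\in T$, we have
\begin{equation*}
\sum_{e\textrm{ bent at }t}n_e\leq d \ .
\end{equation*}
In particular, $1\leq n_e\leq d$ whenever $\lambda_e>0$.
\end{lemma}

\begin{proof}
Regrouping the definition of the degree gives
\begin{equation*}
d=\sum_v\deg R_v(t)+\sum_e\Big(n_e-\sum_{v\in e}\big(1-\epsilon_{v,e}(t)\big)p_{v,e}\Big) \ .
\end{equation*}
The terms of the first sum are non-negative. So are those of the second: if $\lambda_e=0$ this follows from (P1), and otherwise $\epsilon_{v,e}(t)$ vanishes for at most one end $v$ of $e$. An edge that is bent at $t$ contributes $n_e$, which proves the inequality. If $\lambda_e>0$, then $n_e\geq 1$ by (P3), and $e$ is bent at any interior point of $P_e$.
\end{proof}

The next lemma says that when we change the metric on $T$, only (P3) needs to be checked.

\begin{lemma}\label{lemma_rescale}
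Take a pencil datum of degree $d$ for some length function. Assign new lengths in $\Z_{\geq 0}$ to the edges of $T$, and let $\lambda'_e$ be the new length of $P_e$. Suppose that $\ell'$ is a length function with
\begin{equation}\label{eq_new}
a_e\ell'(e)\leq\lambda'_e\leq n_e\ell'(e)
\end{equation}
for all $e\in E$. Then there is an integral pencil datum of degree $d$ for $\ell'$.
\end{lemma}

\begin{proof}
Contract the edges of $T$ whose new length is zero. If $\lambda_e'=0$, then $a_e\leq 0$ by \eqref{eq_new}, and we replace $(p_{u,e},p_{w,e},n_e)$ by $(0,0,-a_e)$. This leaves $a_e$ and the degree unchanged, and (P1) and (P3) now hold.

Two segments that leave $\varphi(v)$ in the same direction after the contraction share an edge of $T$, so they already left $\varphi(v)$ in the same direction before. Each new sum in (P2) is therefore part of an old one, and (P2) is preserved.
\end{proof}

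In Example \ref{example_triangle}, for instance, we may give the legs the lengths $0$, $1$, and $1$. This yields an integral datum of degree $3$ for $\ell'=(1,1,2)$.

\begin{proposition}\label{prop_rank}
If there is an integral pencil datum of degree $d$ for $\ell$, then $\gon X(\ell)\leq d$.
\end{proposition}

\begin{proof}
Subdivide $T$ so that all of its edges have length one, and orient the edges of $G$. We are going to construct equivalent divisors $D_t$, indexed by the vertices $t$ of $T$.

Consider an edge $e$ from $u$ to $w$, and abbreviate $L=\ell(e)$, $p=p_{u,e}$, $q=p_{w,e}$, and $n=n_e$. Put $z_0=x_{u,e}$ and $z_L=x_{w,e}$. For $0<j<L$, choose a point $z_j$ on the $j$-th projective line of the chain over $e$. An \emph{$e$-divisor} is a divisor $\sum b_jz_j$, and its \emph{moment} is $\sum jb_j$.

If a function $f$ has slopes $\sigma_1,\ldots,\sigma_L$ along this chain, then the edges of the chain contribute $\sum_j\sigma_j(z_{j-1}-z_j)$ to $\divi(f)$, up to linear equivalence on the projective lines. This $e$-divisor has moment $f(u)-f(w)$, and every $e$-divisor of degree zero has this form for suitable integers $\sigma_j$. We obtain the following fact.
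\begin{itemize}
\item[$(\ast)$] Let $f\colon V\to\Z$ be a function. For each edge $e$, from $u$ to $w$, let $Z_e$ be an $e$-divisor of degree zero and moment $f(u)-f(w)$. Then $\sum_eZ_e\sim 0$.
\end{itemize}

For a vertex $t$ of $T$, define the integer
\begin{equation*}
M_e(t)=\max(0,qL-\lambda_e)+\dist\big(\varphi(u),\pi_e(t)\big) \ .
\end{equation*}
Condition (P3) gives
\begin{equation*}
0\leq M_e(\varphi(u))\leq (n-p)L \qquad\textrm{and}\qquad qL\leq M_e(\varphi(w))\leq nL \ .
\end{equation*}
Every integer between $0$ and $bL$ is the moment of an effective $e$-divisor of degree $b$. We can therefore choose an effective $e$-divisor $B_e(t)$ of degree $n$ and moment $M_e(t)$, such that $B_e(t)\geq pz_0$ if $\pi_e(t)=\varphi(u)$, and $B_e(t)\geq qz_L$ if $\pi_e(t)=\varphi(w)$. When both cases apply we have $p=q=0$, so there is no conflict. Set
\begin{equation*}
D_t=\sum_v\Big(F_v-\sum_{e\textrm{ at }v}p_{v,e}x_{v,e}\Big)+\sum_eB_e(t) \ .
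\end{equation*}
This divisor has degree $d$.

Let $t$ and $t'$ be adjacent vertices of $T$. Put $f(v)=1$ if $\varphi(v)$ is closer to $t$ than to $t'$, and $f(v)=0$ otherwise. Then $M_e(t')-M_e(t)=f(u)-f(w)$ for every edge $e$ from $u$ to $w$, and so $D_{t'}\sim D_t$ by $(\ast)$. Hence all $D_t$ are equivalent to a single divisor $D$.

With $R_v(t)$ as in \eqref{eq_R}, we have
\begin{equation}\label{eq_decomposition}
D_t=\sum_vR_v(t)+\sum_eA_e(t), \qquad\textrm{where}\qquad A_e(t)=B_e(t)-\sum_{v\in e}\big(1-\epsilon_{v,e}(t)\big)p_{v,e}x_{v,e} \ .
\end{equation}
Each $A_e(t)$ is effective by the choice of $B_e(t)$, and each $R_v(t)$ is equivalent to an effective divisor. Since $R_v(\varphi(v))=F_v$ and $h^0(X_v,F_v)\geq 2$, the divisor $D-x$ is equivalent to an effective divisor for all $v\in V$ and $x\in X_v$.

It remains to prove the same for $x=z_j$, where $e$ is an edge as above and $0<j<L$. This is an instance of the theory of rank-determining sets (see \cite{Luo} and \cite[Appendix A]{AB}), but there is a short direct argument. For a vertex $t$ of $P_e$, let $A^+(t)$ be obtained from $A_e(t)$ by adding $z_0$ if $t=\varphi(u)$, and adding $z_L$ if $t=\varphi(w)$. By \eqref{eq_decomposition}, the divisor $D-A^+(t)$ is equivalent to an effective divisor. Moreover, the support of $A^+(t)$ contains that of $B_e(t)$.

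We are done if some $A^+(t)$ contains $z_j$. We are also done if some $A^+(t)$ contains points $z_i$ and $z_{i'}$ with $i<j<i'$. Indeed, $z_i+z_{i'}\sim z_{i+1}+z_{i'-1}$ by $(\ast)$, and we may repeat this move until one of the two points is $z_j$. This covers the case $\lambda_e=0$.

Suppose that neither happens. Then $\lambda_e>0$, so $n\geq 1$, and every $A^+(t)$ is non-zero and lies strictly on one side of $z_j$. It lies on the side of $z_0$ for $t=\varphi(u)$, and on the side of $z_L$ for $t=\varphi(w)$. So there are adjacent vertices $t$ and $t'$ of $P_e$ for which $B_e(t)$ and $B_e(t')$ lie strictly on opposite sides of $z_j$. Their moments differ by at least $2n\geq 2$, which contradicts $|M_e(t')-M_e(t)|=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Harmonic morphisms and pencil data}\label{section_specialization}

Fix a length function $\ell$, and let $\Gamma$ be the metric graph given by $G$ and $\ell$. A \emph{finite harmonic morphism} $\Phi\colon\Gamma'\to T$ of metric graphs is a continuous surjection that, for suitable vertex sets, maps every edge linearly onto an edge with a positive integer slope, and satisfies the following condition. For $y\in\Gamma'$, the sum of the slopes over all directions at $y$ that map to a given direction $\xi$ at $\Phi(y)$ is a number $m_y$ independent of $\xi$. The divisors $\Phi^\ast(t)=\sum_{\Phi(y)=t}m_y\,y$ vary continuously with $t$, and their common degree is the \emph{degree} of $\Phi$.

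The only input we need from algebraic geometry is the following combination of known results.

\begin{theorem}[\cite{KL}, \cite{ABBR}]\label{thm_input}
There is a metric graph $\Gamma'$, obtained from $\Gamma$ by attaching finitely many metric trees, and a finite harmonic morphism $\Phi\colon\Gamma'\to T$ of degree at most $d_g$ onto a metric tree, with the following property. For each $v\in V$ there is a finite morphism $\psi_v\colon X_v\to\PP^1$ of degree $m_v$, and the tangent directions of $T$ at $\Phi(v)$ are identified with distinct points of $\PP^1$. If $\Phi$ maps the initial segment of an edge $e$ at $v$ in the direction $\xi$ with slope $s$, then $\psi_v$ maps $x_{v,e}$ to $\xi$ with ramification index $s$.
\end{theorem}

\begin{proof}
Let $K$ be the completion of an algebraic closure of $k((t))$. The metrized complex given by $X$ and $\ell$ is a skeleton of a smooth proper curve $Y$ of genus $g$ over $K$, by \cite[Section 3]{ABBR}. By \cite{KL}, there is a finite morphism $Y\to\PP^1_K$ of degree at most $d_g$. By \cite[Theorem A and Section 4]{ABBR}, we may enlarge the skeleton of $Y$ so that it is the preimage of a skeleton of $\PP^1_K$, and the induced map is then a finite harmonic morphism of metrized complexes of the same degree. This is the assertion.
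\end{proof}

\begin{proposition}\label{prop_existence}
For every length function $\ell$ there is a pencil datum of degree at most $d_g$.
\end{proposition}

\begin{proof}
Take $\Phi$ as in Theorem \ref{thm_input}. Let $\varphi$ be its restriction to $V$, and let $F_v$ be a fiber of $\psi_v$. For an edge $e$ at $v$, let $s_{v,e}$ be the slope of $\Phi$ on the initial segment of $e$ at $v$, and let $U_{v,e}$ be the component of $T-\{\varphi(v)\}$ into which that segment is mapped.

Let $\tau\colon\Gamma'\to\Gamma$ be the retraction. For $t\in T$, denote by $c_v(t)$ the multiplicity of $\tau_\ast\Phi^\ast(t)$ at $v$, and by $c_e(t)$ its degree on the interior of $e$. As $t$ moves, a point of $\Phi^\ast(t)$ can pass from $\tau^{-1}(v)$ to the preimage of the interior of $e$ only through the initial segment of $e$ at $v$. This happens exactly when $t$ enters $U_{v,e}$, and the point then has multiplicity $s_{v,e}$. Hence there are constants $\kappa_v$ and $\kappa_e$ such that, for all $t\in T$,
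\begin{equation}\label{eq_counts}
c_v(t)=\kappa_v-\sum_{e\textrm{ at }v}s_{v,e}\mathbf{1}_{U_{v,e}}(t) \qquad\textrm{and}\qquad c_e(t)=\kappa_e+\sum_{v\in e}s_{v,e}\mathbf{1}_{U_{v,e}}(t) \ .
\end{equation}
Summing these equations gives $\sum_v\kappa_v+\sum_e\kappa_e=\deg\Phi$. We also have $\kappa_v=c_v(\varphi(v))\geq m_v=\deg F_v$.

For an edge $e=uw$, put $p_{u,e}=s_{u,e}$ if $\varphi(w)\in U_{u,e}$, and $p_{u,e}=0$ otherwise. Define $p_{w,e}$ symmetrically, and set $n_e=\kappa_e+p_{u,e}+p_{w,e}$. Then $a_e=-\kappa_e$, and so
\begin{equation*}
\sum_v\deg F_v-\sum_ea_e\leq\deg\Phi\leq d_g \ .
\end{equation*}
By \eqref{eq_counts} we have $n_e-p_{u,e}=c_e(\varphi(u))\geq 0$, and likewise $n_e\geq p_{w,e}$. Condition (P1) holds by construction. For (P2), note that if $P_e$ leaves $\varphi(v)$ in the direction $\xi$ and $p_{v,e}\neq 0$, then the initial segment of $e$ at $v$ is mapped in the direction $\xi$ with slope $p_{v,e}$. The sum in (P2) is therefore contained in the fiber $\psi_v^\ast(\xi)$.

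It remains to check (P3). If $\lambda_e=0$, it follows from $a_e=-n_e\leq 0$. Suppose that $\lambda_e>0$, and identify $e$ with $[0,\ell(e)]$ so that $u$ corresponds to $0$. For $t$ in the interior of $P_e$, equation \eqref{eq_counts} gives $c_e(t)=n_e$. Let $\mu(t)$ be the sum of the coordinates of these $n_e$ points. This is a continuous, piecewise linear function on the interior of $P_e$.

Let $t$ move towards $\varphi(w)$ at unit speed, away from the vertices of $T$. A point of $\Phi^\ast(t)$ outside $\Gamma$ has constant image under $\tau$. A point on $e$ at which $\Phi$ has slope $s$ has multiplicity $s$ and moves at speed $1/s$. The derivative of $\mu$ at $t$ is thus the signed number of times that the path $\Phi|_e$ crosses $t$. Since $t$ separates $\varphi(u)$ from $\varphi(w)$ in the tree $T$, this number is $1$. So $\mu$ increases by exactly $\lambda_e$ along $P_e$.

As $t$ tends to $\varphi(u)$, at least $p_{u,e}$ of the $n_e$ points tend to $u$. As $t$ tends to $\varphi(w)$, at least $p_{w,e}$ of them tend to $w$. The two limits of $\mu$ therefore lie in
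\begin{equation*}
\big[0,(n_e-p_{u,e})\ell(e)\big] \qquad\textrm{and}\qquad \big[p_{w,e}\ell(e),n_e\ell(e)\big] \ ,
\end{equation*}
respectively. Subtracting, we find $a_e\ell(e)\leq\lambda_e\leq n_e\ell(e)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Rounding the tree}\label{section_rounding}

Both proofs have the same shape. We apply Proposition \ref{prop_existence} to an auxiliary length function, assign new integer lengths to the edges of $T$, and choose $\ell'$ so that \eqref{eq_new} holds. Throughout this section we write $d=d_g$.

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Number the edges $e_1,\ldots,e_\delta$ of $G$ so that $\ell(e_1)\leq\cdots\leq\ell(e_\delta)$. Choose a pencil datum of degree at most $d$ for the auxiliary length function
\begin{equation*}
e_i\longmapsto (d+1)^i \ .
\end{equation*}
We write $P_i$, $\lambda_i$, $n_i$, and $a_i$ for its data at $e_i$, and put $I=\{i\mid a_i\geq 1\}$.

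By (P3) and Lemma \ref{lemma_count} we have $\lambda_j\leq d(d+1)^j$ for all $j$. For $i\in I$ it follows that
\begin{equation*}
\sum_{j<i}\lambda_j<(d+1)^i\leq\lambda_i \ .
\end{equation*}
So $1\leq n_i\leq d$, and $P_i$ contains an edge $b_i$ of $T$ that lies on no $P_j$ with $j<i$. The edges $b_i$ are pairwise distinct, and a segment $P_j$ can contain $b_i$ only if $i\leq j$.

We now assign new lengths to the edges of $T$. Every edge other than the $b_i$ gets length zero. The lengths $\beta_i$ of the $b_i$ are chosen in increasing order of $i\in I$. When we reach $i$, all other edges of $P_i$ already have their new lengths; let $\sigma_i$ be the sum of these. Let $\beta_i$ be the least non-negative integer such that $\sigma_i+\beta_i$ is divisible by $n_i$ and is at least $n_i\ell(e_i)$.

If $\sigma_i\leq n_i\ell(e_i)$, then $\beta_i=n_i\ell(e_i)-\sigma_i$, and otherwise $\beta_i<n_i$. In either case $\beta_i\leq d\,\ell(e_i)$. Later choices do not affect $P_i$, so its new length is $\lambda_i'=\sigma_i+\beta_i$. For every $j$, whether in $I$ or not, we obtain
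\begin{equation}\label{eq_bound}
\lambda'_j\leq\sum_{i\in I,\ i\leq j}\beta_i\leq d\,\delta\,\ell(e_j) \ .
\end{equation}

Define
\begin{equation*}
\ell'(e_j)=\begin{cases}\lambda_j'/n_j & \textrm{if } j\in I,\\ \max\big(\ell(e_j),\lambda_j'\big) & \textrm{if } j\notin I.\end{cases}
\end{equation*}
These are integers, and $\ell\leq\ell'\leq d\,\delta\,\ell$ by \eqref{eq_bound}. For $j\in I$ we have $a_j\ell'(e_j)\leq n_j\ell'(e_j)=\lambda_j'$, so \eqref{eq_new} holds. For $j\notin I$, the lower bound in \eqref{eq_new} holds because $a_j\leq 0$. The upper bound holds because either $n_j\geq 1$, or $P_j$ is a point and $\lambda_j'=0$. Lemma \ref{lemma_rescale} and Proposition \ref{prop_rank} now give $\gon X(\ell')\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_asymptotic}]
Let $\ell_0(e)$ be the multiple of $N$ with
\begin{equation*}
\ell(e)+N\leq\ell_0(e)<\ell(e)+2N \ ,
\end{equation*}
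and choose a pencil datum of degree at most $d$ for $\ell_0$. Fix a vertex $o$ of $T$; in this proof, \emph{bent} means bent at $o$. For a vertex $t$ of $T$ put
\begin{equation*}
h(t)=\dist(o,t) \qquad\textrm{and}\qquad h'(t)=N\big\lfloor h(t)/N\big\rfloor \ .
\end{equation*}
Give each edge $tt'$ of $T$ the new length $|h'(t')-h'(t)|$.

Let $e=uw$ be an edge of $G$, and let $c=\pi_e(o)$, which is a vertex of $T$. Then
\begin{equation*}
\lambda_e=\big(h(\varphi(u))-h(c)\big)+\big(h(\varphi(w))-h(c)\big) \ .
\end{equation*}
Since $h'$ is non-decreasing along every segment starting at $o$, the new length $\lambda'_e$ is given by the same formula with $h'$ in place of $h$. Each of the two summands changes by less than $N$, and one of them vanishes identically if $e$ is not bent. So $|\lambda_e'-\lambda_e|<N$ if $e$ is not bent, and $|\lambda_e'-\lambda_e|<2N$ in general. The numbers $\lambda_e'$, $a_e\ell_0(e)$, and $n_e\ell_0(e)$ are all multiples of $N$. Hence (P3) implies
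\begin{align}
a_e\ell_0(e)&\leq\lambda_e'\leq n_e\ell_0(e) &&\textrm{if $e$ is not bent,}\label{eq_straight}\\
a_e\ell_0(e)-N&\leq\lambda_e'\leq n_e\ell_0(e)+N &&\textrm{if $e$ is bent.}\label{eq_bent}
\end{align}

If the inequalities \eqref{eq_straight} hold for $e$, we put $\ell'(e)=\ell_0(e)$. Otherwise $e$ is bent, so $n_e\geq 1$, and $\lambda_e'$ equals one of the two bounds in \eqref{eq_bent}. There are three cases.
\begin{enumerate}[(i)]
\item Suppose that $n_e\leq m$ and $\lambda_e'=n_e\ell_0(e)+N$. Put $\ell'(e)=\ell_0(e)+N/n_e$. This is an integer, and $a_e\ell'(e)\leq n_e\ell'(e)=\lambda_e'$.
\item Suppose that $n_e\leq m$ and $\lambda_e'=a_e\ell_0(e)-N$. As $\lambda_e'\geq 0$, we have $1\leq a_e\leq m$. Put $\ell'(e)=\ell_0(e)-N/a_e$. This is an integer, and $\lambda_e'=a_e\ell'(e)\leq n_e\ell'(e)$.
\item Suppose that $n_e>m$. Put $\ell'(e)=\ell_0(e)$, and replace $n_e$ by $n_e+1$, and hence $a_e$ by $a_e-1$. The result is still a pencil datum for $\ell_0$, and its degree is larger by one. Since $\ell_0(e)\geq N$, the inequalities \eqref{eq_bent} imply \eqref{eq_new} for the new values of $a_e$ and $n_e$.
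\end{enumerate}

Now \eqref{eq_new} holds for every edge. We have $|\ell'-\ell_0|\leq N$, and thus $\ell\leq\ell'<\ell+3N$. By Lemma \ref{lemma_count}, applied to the original datum with $t=o$, case (iii) occurs at most $\lfloor d/(m+1)\rfloor$ times. The theorem follows from Lemma \ref{lemma_rescale} and Proposition \ref{prop_rank}.
\end{proof}

\begin{remark}
The same argument with $N=1$ and $\ell_0=\ell$, treating every bent edge as in case (iii), bounds $\gon X(\ell)$ by $d_g$ plus the number of bent edges. The bent edges are thus the only obstacle to taking $\ell'=\ell$ in this approach. We do not know how to remove this obstacle.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor_graphs}]
For part (ii), let $X$ be a nodal curve with rational components and dual graph $H$. Apply Theorem \ref{thm_asymptotic} with $\ell=1$ and $m=\lceil 1/\varepsilon\rceil$. This gives the claim with $C=3\lcm(1,\ldots,m)$.

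For part (i), note that a leaf is equivalent to its neighbor, so deleting leaves does not change the gonality. We may therefore assume that $H$ has no leaves. Suppressing all vertices of valence two produces a graph with at most $3g-3$ edges, of which at most $g$ are loops. Since $H$ is loopless, we can retain one vertex of $H$ on each of these loops. This presents $H$ as $G(\ell)$ for a loopless graph $G$ with at most $4g-3$ edges.

Apply Theorem \ref{thm_exact} to a nodal curve with rational components and dual graph $G$. It gives a length function $\ell'$ such that $G(\ell')$ has gonality at most $d_g$, and
\begin{equation*}
\ell\leq\ell'\leq d_g(4g-3)\,\ell\leq 2g(g+3)\,\ell \ .
\end{equation*}
Distributing the new vertices as evenly as possible along each path, we obtain $G(\ell')$ from $H$ by dividing every edge into at most $2g(g+3)$ parts.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

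\end{document}
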